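# Late Decoupling Does Not Remove the Size Suppression of Weakly Bound Nuclei

Claude

*Autonomous unpublished manuscript*

**Abstract.** Continuous decoupling along a non-relativistic adiabat has been argued to give thermal yields of light nuclei, whatever their decoupling windows. That argument uses point-like clusters, neglects their binding and assumes local equilibrium. We remove the first two assumptions for clusters of any mass number, and the third for two-body clusters. The quantity that is insensitive to the window is the thermal yield multiplied by the overlap $Q$ of the cluster with the homogeneity region of the source. This region does not grow along the adiabat. For a halo state with binding energy $B$, the window dependence is at most $e^{B/T}-1$ in units of the thermal yield, and this bound is sharp. A further explicit bound covers every sequence of collisions that obeys local detailed balance. An exact formula joins the thermal, coalescence and contact descriptions. In a zero-range $\Lambda d$ model with a nucleon source radius of 4 fm, the Hypertriton yield lies between 0.37 and 0.60 of the point-like value for all such histories between 60 and 5 MeV.

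## 1. General Remarks

Statistical models describe the abundances of light nuclei in central collisions with a temperature near 156 MeV [1]. For the Hypertriton, which is as large as the fireball, this success is not understood [2, 3].

Knoll [4] proposed that such nuclei decouple continuously and very late, after the pions have ceased to act on the baryons. The baryons then follow a non-relativistic (NR) adiabat, along which the fugacities $f_i$ and the product $\mathcal V T^{3/2}$ are constant, $\mathcal V$ being the volume. A cluster of mass $M$ and degeneracy $g$, in chemical equilibrium with its $A$ constituents, obtains the yield

$$
N_{\rm pt}=g\,f_1\cdots f_A\;\mathcal V\Big(\frac{MT}{2\pi}\Big)^{3/2} \tag{1}
$$

for every decoupling window. We set $\hbar=k_B=1$. Since the late fireball is large, Eq. (1) was taken to cover the Hypertriton too.

Other approaches account for the cluster size in different ways. Coalescence theory projects a freeze-out distribution onto the bound state. It gives a suppression governed by the homogeneity radii [5, 6], and in cascade models it is applied at the last collision [7]. A correction based on the geometric fireball volume was proposed in [8] and compared with data in [9]; it would disappear at late times. The contact approach [10], see also [11], uses a fitted crossover time and predicts a nonzero yield for $B\to0$. Formation in a heat bath has been studied numerically with Kadanoff–Baym and Lindblad equations [12].

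The factor $Q$ found below is the known coalescence factor of [5, 6]. What is new, to our knowledge, is its derivation for interacting constituents that decouple continuously, with explicit error bounds which also hold away from local equilibrium.

Four points fix the setting:

1. **Diluteness.** We work to lowest order in the fugacities, with NR constituents and their vacuum forces.
2. **Flow.** The temperature is uniform, the flow is linear and irrotational, and the fugacity profiles are Gaussian or flat. The flat case is that of [4].
3. **Forces.** The potential $V$ is local and time-reversal invariant. It is either smooth and bounded with a bounded virial, or it is the two-body zero-range force. The bound state of the latter is called a *halo*.
4. **Yield.** $Y=N/N_{\rm pt}$ is the occupation of the ground state in units of the point-like value. The result of [4] reads $Y=1$.

## 2. The continuous Decoupling picture for extended Clusters

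Let $\beta=1/T$ and let the flow be $\vec u=\mathsf h\vec x$, with a symmetric matrix $\mathsf h$. In local equilibrium the $A$-body density operator is $f_1\cdots f_A\,e^{-\mathcal K}$, where

$$
\mathcal K=\beta\Big[\sum_i\frac{(\vec p_i-m_i\mathsf h\vec x_i)^2}{2m_i}+V\Big]+\frac12\sum_i m_i\,\vec x_i\cdot\mathsf k\vec x_i . \tag{2}
$$

The matrix $\mathsf k\ge0$ describes the density profile.

An orthogonal transformation of the vectors $\sqrt{m_i}\,\vec x_i$ separates the centre of mass from the Jacobi coordinates $y$. Then $\mathcal K=K_{\rm cm}+K$, with

$$
K=\beta H-\beta D_{\mathsf h}+F,\qquad H=-\tfrac12\nabla_y^2+V, \tag{3a}
$$

$$
D_{\mathsf a}=\tfrac12(\mathsf ay\cdot p+p\cdot\mathsf ay),\qquad F=\tfrac12\,y\cdot\mathsf cy,\qquad \mathsf c=\beta\mathsf h^2+\mathsf k . \tag{3b}
$$

The matrices act on each Jacobi vector. An equivalent form is

$$
K=e^{i\chi}\big(\beta H+\tfrac12y\cdot\mathsf ky\big)e^{-i\chi},\qquad \chi=\tfrac12y\cdot\mathsf hy . \tag{4}
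$$

Put $Z={\rm Tr}\,e^{-K_{\rm cm}}$ and $N_{\rm pt}=gf_1\cdots f_AZ$. For a flat profile this is Eq. (1).

Let $\phi$ be the ground state, $H\phi=-B\phi$. We define

$$
\sigma=e^{-K},\qquad Y_{\rm eq}=\langle\phi|\sigma|\phi\rangle,\qquad Q=\int dy\,|\phi(y)|^2e^{-F(y)}, \tag{5}
$$

where both numbers are averaged over magnetic substates.

The decoupling scheme of [4] balances a damping rate $\Gamma$ against an equilibrium gain term. Its operator form is

$$
\dot\rho=-i[H,\rho]-\Gamma(t)\,(\rho-\sigma).
$$

The commutator has zero expectation value in $\phi$, so $\dot Y=-\Gamma(Y-Y_{\rm eq})$. On an adiabat, where $N_{\rm pt}$ is constant, the final yield is therefore

$$
Y=\int dt\,\mathcal P^{\rm dec}(t)\,Y_{\rm eq}(t),\qquad 
\mathcal P^{\rm dec}(t)=\Gamma(t)\exp\Big\{-\int_t^\infty\Gamma\,dt'\Big\}. \tag{6}
$$

If the evolution starts in equilibrium at $t_0$, the remaining weight $\exp\{-\int_{t_0}^\infty\Gamma\,dt\}$ is assigned to $t_0$. The weights then add up to one.

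Sections 3.1–3.3 determine $Y_{\rm eq}$. Section 3.4 drops the equilibrium gain term.

## 3. Evolution steps of the cluster yields

### 3.1 The Hot Stage

While pions are active, neither the NR cooling law nor isotropy can be assumed. The first statement needs neither, and it admits spin-dependent and tensor forces.

Define

$$
\epsilon=\beta\|\mathsf c\|,\qquad d=\max_{\|\mathsf a\|\le1}\|D_{\mathsf a}\phi\|,
$$

with the maximum taken over symmetric matrices and substates. For an isotropic source only $\mathsf a=1$ is needed. The number $d$ does not change when $\phi$ is dilated.

**Statement 1.** *For every $A$,*

$$
\big|e^{-B/T}Y_{\rm eq}-Q\big|\le\frac{\epsilon}{6e}+\frac12\Big[\sqrt\epsilon\,\Big(d+\frac2e\Big)+\epsilon\Big(d+\frac1e\Big)\Big]^2 . \tag{7}
$$

*For $\mathsf h=0$ the term with $\sqrt\epsilon$ is absent.*

*Proof.* Write $K'=K+\beta B=F+G$, with $G=\beta(H+B)-\beta D_{\mathsf h}$. Equation (4) shows that $K'\ge0$. The functions $\psi_s=e^{-sF}\phi$ obey $(\partial_s+K')\psi_s=G\psi_s$, so

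$$
e^{-sK'}\phi=\psi_s-\int_0^s ds'\,e^{-(s-s')K'}G\psi_{s'} .
$$

Using this relation twice gives

$$
\langle\phi|e^{-K'}|\phi\rangle=Q-\int_0^1 ds\,\langle\psi_{1-s}|G\psi_s\rangle+\iint\limits_{\substack{s,s'\ge0\\ s+s'\le1}}ds\,ds'\,\langle G\psi_{s'}|e^{-(1-s-s')K'}G\psi_s\rangle . \tag{8}
$$

Since $V$ commutes with $F$ and $(H+B)\phi=0$, the potential drops out of

$$
G\psi_s=\beta e^{-sF}\Big[isD_{\mathsf c}-\frac{s^2}2|\mathsf cy|^2-D_{\mathsf h}-is\,\mathsf hy\cdot\mathsf cy\Big]\phi . \tag{9}
$$

We have $|\mathsf cy|^2\le2\|\mathsf c\|F$, $\ \beta|\mathsf hy|^2\le2F$, $\ \beta\|\mathsf h\|\le\sqrt\epsilon$ and $sFe^{-sF}\le1/e$. The four terms in (9) thus have norms of at most $\epsilon d$, $\epsilon/e$, $\sqrt\epsilon\,d$ and $2\sqrt\epsilon/e$. As $K'\ge0$, the double integral in (8) is bounded by the second term of (7).

Only the real part of the single integral is needed. An integration by parts gives

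$$
{\rm Re}\,\langle\psi_{1-s}|G\psi_s\rangle=\frac\beta2s(1-s)\int dy\,|\phi|^2|\mathsf cy|^2e^{-F}-\beta\int dy\,e^{-F}\,\mathsf hy\cdot{\rm Im}(\phi^\dagger\nabla\phi).
$$

By time reversal, the current in the last term vanishes on averaging over substates. The first term is non-negative, and its $s$-integral is at most $(\epsilon/6)\langle Fe^{-F}\rangle\le\epsilon/(6e)$. ∎

The error is of order $\epsilon=1/(m_NTR_N^2)$, where $R_N=(m_N\|\mathsf c\|)^{-1/2}$ is the smallest homogeneity radius of the nucleons. It does not grow with the cluster size. For $R_N=4$ fm one has $\epsilon\approx2.6\,{\rm MeV}/T$. Very late decoupling therefore needs another argument.

### 3.2 Collective Flow along the Adiabat

From now on the flow is isotropic and follows the NR adiabat

$$
\beta(t)=\beta_*+ct^2,\qquad \beta h=ct,\qquad c={\rm const},\qquad t\ge0 . \tag{10}
$$

Here $k=\theta^2/\beta$ with $\theta^2=c\beta_*$. Hence $\mathcal V\propto\beta^{3/2}$, and $Z=(2\sinh\frac\theta2)^{-3}$ is constant. The limit $\theta\to0$ is the homogeneous Hubble flow $h=1/t$, with yields counted per comoving volume. The Maxwell distribution belonging to (10) solves the Boltzmann equation for any cross section [13, 14].

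In that distribution, particles of mass $m_i$ and velocity $\vec v$ occupy a Gaussian region around $\vec vt$ with radius $R_i=(m_ic)^{-1/2}$. For a pair with reduced mass $\mu$ and separation $r$,

$$
F=\frac{r^2}{4R^2},\qquad R^2=\frac1{2\mu c}=\frac{R_1^2+R_2^2}{2}. \tag{11}
$$

These are the femtoscopic radii, whose constancy is known from [14]. The fireball grows, but the region occupied by particles of a given velocity does not. Thus **$Q$ is an adiabatic invariant.**

To include the forces we use the algebra of scale transformations, familiar from cold atomic gases [15]. With $D=D_1$ and $C=y^2/2$,

$$
i[H,C]=D,\qquad i[H,D]=2H-2W,\qquad W=V+\tfrac12\,y\cdot\nabla V . \tag{12}
$$

For $K=\beta H-ctD+cC$ this gives

$$
\dot K+i[H,K]=2ctH-cD-ct\,(2H-2W)+cD=\dot\beta\,W .
$$

Differentiating the exponential then yields the central identity

$$
\mathcal S:=\dot\sigma+i[H,\sigma]=-\dot\beta\int_0^1ds\;\sigma^sW\sigma^{1-s}. \tag{13}
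$$

Local equilibrium fails to solve the collisionless quantum equation of motion only through the scale-breaking operator $W$.

For a spin-independent force, the Trotter formula shows that the kernel of $\exp\{-s(\beta H+kC)\}$ is non-negative and bounded by that of $e^{-s\beta H}$. By (4),

$$
|\sigma^s(y,y')|\le e^{-s\beta H}(y,y')\qquad(s>0). \tag{14}
$$

**The halo.** The zero-range force acts only on the $s$-wave radial function $u(r)$, through the condition $u'(0)=-\gamma u(0)$. The bound state is $u=\sqrt{2\gamma}\,e^{-\gamma r}$, with $B=\gamma^2/2\mu$ and $d=1/2$. Equation (5) gives

$$
Q=\sqrt\pi\,x\,e^{x^2}{\rm erfc}\,x,\qquad x=2\gamma R . \tag{15}
$$

Multiplication by $e^{-sF}$ or $e^{\pm i\chi}$ preserves the boundary condition, so Statement 1 applies.

To find $W$, note that $\langle D\rangle=\int dr\,r\,{\rm Im}(u^*u')$ for any $u$. The Schrödinger equation gives

$$
\frac{d\langle D\rangle}{dt}=\frac1{2\mu}\int_0^\infty dr\,\big(|u'|^2-{\rm Re}\,u^*u''\big)=2\langle H\rangle+\frac{\gamma}{2\mu}|u(0)|^2 .
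$$

So (12) holds with

$$
\langle u|W|u\rangle=-\frac\gamma{4\mu}|u(0)|^2\le0, \tag{16}
$$

which is proportional to Tan's contact [16].

We also need the radial kernel of $e^{-\beta H}$. With $\tau=\beta/2\mu$ and $w=\gamma\sqrt\tau=\sqrt{B/T}$, it is

$$
\mathcal G(r,r')=\frac{e^{-\zeta^2}+e^{-\xi^2}+2\sqrt\pi\,w\,e^{w^2-2w\xi}\,{\rm erfc}(\xi-w)}{\sqrt{4\pi\tau}},\qquad \xi=\frac{r+r'}{2\sqrt\tau},\quad\zeta=\frac{r-r'}{2\sqrt\tau}. \tag{17}
$$

Differentiation confirms the heat equation and the boundary condition. The kernel is positive, so (14) holds for the halo too. At the origin,

$$
\mathcal G(0,0)=\frac{\Phi(w)}{\sqrt{\pi\tau}},\qquad \Phi(w)=1+\sqrt\pi\,w\,e^{w^2}(1+{\rm erf}\,w). \tag{18}
$$

### 3.3 Bound States along the Adiabat

**Statement 2.** *Let the force be spin independent, let $\phi>0$, and put $\overline W=\langle\phi|\,|W|\,|\phi\rangle$. For every $A$ and any two times on the adiabat,*

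$$
|Y_{\rm eq}(t)-Y_{\rm eq}(t')|\le\frac{\overline W}{B}\,\big|e^{B/T}-e^{B/T'}\big| , \tag{19a}
$$

$$
|Y_{\rm eq}(t)-Q|\le\eta(T):=\frac{\overline W}B\big(e^{B/T}-1\big)+E_0, \tag{19b}
$$

*where $E_0=\theta^2/(6e)+\theta^4(d+1/e)^2/2$. For a halo $\overline W=B$, and this coefficient cannot be lowered.*

*Proof.* Take the expectation value of (13) in $\phi$. The commutator drops out, leaving

$$
\dot Y_{\rm eq}=-\dot\beta\int_0^1ds\,\langle\sigma^s\phi|W|\sigma^{1-s}\phi\rangle .
$$

By (14), $|\sigma^s\phi|\le e^{-s\beta H}\phi=e^{s\beta B}\phi$ pointwise. Hence $|\dot Y_{\rm eq}|\le\dot\beta\,\overline We^{\beta B}$, and integration gives (19a).

Now continue the family (10) back to $t=0$; the actual system need not have passed through that state. There $h=0$ and $\epsilon=\theta^2$, so Statement 1 gives $|e^{-\beta_*B}Y_{\rm eq}(0)-Q|\le E_0$. For $\theta=0$ the same follows by taking $t\to0$ in (7). Since $0\le e^{-\beta_*B}Y_{\rm eq}(0)\le1$,

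$$
|Y_{\rm eq}(0)-Q|\le e^{\beta_*B}-1+E_0 .
$$

Equation (12) implies $\langle\phi|W|\phi\rangle=-B$, hence $\overline W\ge B$. Adding (19a) proves (19b).

For a halo, (16) gives $\overline W=B$. In the limit $c\to0$ at fixed $T$ and $T'$, one has $Y_{\rm eq}\to e^{B/T}$, $Q\to1$ and $E_0\to0$. Both bounds then become equalities. ∎

Inserting (19b) into (6) gives the replacement for Eq. (1):

$$
\Big|\frac N{N_{\rm pt}}-Q\Big|\le\int dt\,\mathcal P^{\rm dec}(t)\,\eta(T(t)). \tag{20}
$$

For a halo, the position and width of the window are thus irrelevant as long as it lies at $T\gg B$. This holds even where $\epsilon$ is large. The value $Y=1$ requires in addition that the cluster be small compared with $R$.

### 3.4 Decoupling without local Equilibrium

Equation (6) assumes an equilibrium gain term just when collisions become rare. For two-body clusters this assumption can be dropped.

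Let $\varrho$ be the full pair operator, including the centre of mass and divided by $f_1f_2$. We treat a single spin channel. Put

$$
\Sigma=e^{-K_{\rm cm}}\otimes\sigma,\qquad P=1\otimes|\phi\rangle\langle\phi|,\qquad Y={\rm Tr}(P\varrho)/Z .
$$

We take $\theta>0$, so that all traces exist. The bounds will be uniform in $\theta$.

The pair starts from $\varrho(t_0)=\Sigma(t_0)$. It evolves with its exact Hamiltonian, interrupted by collisions with the medium at times $t_1<\dots<t_n$. Each collision is a linear, positive, trace-preserving map $\Lambda_j$. The only further assumption is the following consequence of local detailed balance:

$$
\Lambda_j\Sigma(t_j)=\Sigma(t_j). \tag{21}
$$

The collisions may be hard or soft, may depend on positions and momenta, and may form or destroy the cluster.

Let $q=\|\Lambda_n^\dagger(P)\|\le1$. This is the largest probability, over all incoming states, that the last collision leaves the pair bound.

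**Statement 3.** *For every number, timing and choice of such collisions,*

$$
|Y-Y_{\rm eq}(t_n)|\le q\,\ell,\qquad \ell=\int_{\beta(t_0)}^{\beta(t_n)}\!d\beta\int_0^1\!ds\,\sqrt{\Omega(2s\beta)\,\Omega(2(1-s)\beta)}, \tag{22}
$$

*where $\Omega(\beta)={\rm Tr}\,(|W|e^{-\beta H})$. For a halo whose last collision occurs at temperature $T$,*

$$
\boxed{\;Q-\eta(T)-q\,\ell\;\le\;\frac N{N_{\rm pt}}\;\le\;Q+\eta(T)+\frac{q\,\ell}2\;} \tag{23a}
$$

*with $\eta(T)=e^{B/T}-1+E_0$ and*

$$
\ell\le0.68\int_{\sqrt{B/T_0}}^{\sqrt{B/T}}dw\;e^{w^2+\sqrt\pi\,w},\qquad T_0=T(t_0). \tag{23b}
$$

*Proof.* Put $\delta=\varrho-\Sigma$. The centre of mass obeys (13) with $W=0$. Between collisions, therefore,

$$
\dot\delta+i[H_{\rm cm}+H,\delta]=-e^{-K_{\rm cm}}\otimes\mathcal S .
$$

Unitary evolution preserves the trace norm, so $\|\delta\|_1$ grows at a rate of at most $Z\|\mathcal S\|_1$.

By (21), a collision replaces $\delta$ by $\Lambda_j\delta$. Splitting $\delta$ into its positive and negative parts shows that

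$$
\|\Lambda_j\delta\|_1\le{\rm Tr}\,\Lambda_j\delta_++{\rm Tr}\,\Lambda_j\delta_-=\|\delta\|_1 .
$$

The Cauchy–Schwarz inequality for Hilbert–Schmidt norms and the diagonal of (14) give

$$
\|\sigma^sW\sigma^{1-s}\|_1^2\le{\rm Tr}(|W|\sigma^{2s})\;{\rm Tr}(|W|\sigma^{2-2s})\le\Omega(2s\beta)\,\Omega(2(1-s)\beta).
$$

Together these imply $\|\delta(t_n^-)\|_1\le Z\ell$.

After the last collision ${\rm Tr}(P\varrho)$ is conserved. Hence

$$
Y-Y_{\rm eq}(t_n)=Z^{-1}\,{\rm Tr}\big[\Lambda_n^\dagger(P)\,\delta(t_n^-)\big].
$$

Since $0\le\Lambda_n^\dagger(P)\le q$, this proves (22).

For a halo $W\le0$, so $d\,{\rm Tr}\,\sigma/dt=-\dot\beta\,{\rm Tr}(W\sigma)\ge0$. Because ${\rm Tr}\,\varrho$ is constant, ${\rm Tr}\,\delta\le0$. Thus ${\rm Tr}\,\delta_+\le\|\delta\|_1/2$, which halves the upper error. With (19b) this gives (23a).

Finally, (16) and (18) give $\Omega=\gamma\,\Phi(w)/(4\mu\sqrt{\pi\tau})$. The function $e^{-w^2}\Phi$ equals one at $w=0$ and has the derivative $\sqrt\pi(1+{\rm erf}\,w)\le\sqrt\pi+2w$. Therefore

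$$
\Phi(w)\le e^{w^2}(1+\sqrt\pi\,w+w^2)\le e^{w^2+\sqrt\pi\,w}.
$$

Since $\sqrt{2s}+\sqrt{2-2s}\le2$, the same bound holds for the geometric mean of $\Phi(\sqrt{2s}\,w)$ and $\Phi(\sqrt{2-2s}\,w)$. The remaining factors in (22) are

$$
\frac{\gamma\,d\beta}{4\mu\sqrt{\pi\tau}}\int_0^1\frac{ds}{[4s(1-s)]^{1/4}}=\frac{dw}{\sqrt{2\pi}}\,\frac{\Gamma(3/4)^2}{\Gamma(3/2)}<0.68\,dw ,
$$

with $\Gamma$ here denoting Euler's function. This proves (23b). ∎

The error $\ell$ contains neither the collision rate nor the size of the fireball. This is not automatic, since ${\rm Tr}\,\sigma\sim\theta^{-3}$ is large. The reason is that the expansion disturbs only those pairs which lie within the range of the force. For a finite-range force with $V\ge-V_0$ and integrable $W$, the error $\ell$ is finite because

$$
\Omega(\beta)\le e^{\beta V_0}\Big(\frac{\mu}{2\pi\beta}\Big)^{3/2}\int d^3r\,|W| .
$$

Three extensions follow directly:

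- If collisions occur independently at a rate $\Gamma(t)$, the last one is distributed according to $\mathcal P^{\rm dec}$. Averaging (22) then derives Eq. (6) with an error bound. Complete re-equilibration at each collision has $q=Y_{\rm eq}/{\rm Tr}\,\sigma$, which vanishes for a large fireball.
- A Lindblad evolution whose dissipator $\mathcal L_t$ annihilates $\Sigma(t)$ is a limit of many steps $\Lambda=e^{\Delta t\,\mathcal L_t}$. It obeys (22) and (23) at every time, with $q=1$.
- An initial deviation from equilibrium adds $\|\delta(t_0)\|_1/Z$ to $\ell$ in (22).

### 3.5 Very late Decoupling and the Contact

The bounds above lose their force at $T\lesssim B$. In the homogeneous Hubble flow this regime can be solved exactly.

**Statement 4.** *For a halo with $\theta=0$, and with $b=2w/x$,*

$$
Y_{\rm eq}=\frac{4w}{\sqrt\pi}\int_0^\infty\!d\xi\,e^{-2w\xi}\int_0^\xi\!d\zeta\,\cos(b\xi\zeta)\Big[e^{-\zeta^2}+e^{-\xi^2}+2\sqrt\pi\,w\,e^{w^2-2w\xi}{\rm erfc}(\xi-w)\Big]. \tag{24}
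$$

*With the other variable held fixed, its limits are*

$$
Y_{\rm eq}\to e^{B/T}\quad(x\to\infty),\qquad Y_{\rm eq}\to Q\quad(w\to0),\qquad \frac{Y_{\rm eq}}{x}\to\sqrt\pi\,\Phi(w)\quad(x\to0). \tag{25}
$$

*Proof.* By (4),

$$
Y_{\rm eq}=2\gamma\iint dr\,dr'\,e^{-\gamma(r+r')}\,e^{i\mu h(r^2-r'^2)/2}\,\mathcal G(r,r').
$$

Insert (17). One has $dr\,dr'=2\tau\,d\xi\,d\zeta$ with $|\zeta|<\xi$. The phase is $\beta h\,\xi\zeta$, and $\beta h=\sqrt{\beta c}=b$. This gives (24).

The first limit is $b\to0$ and follows by dominated convergence. The second is (19b). For the third, integrate the term $e^{-\zeta^2}$ by parts in $\zeta$:

$$
\frac{\sqrt\pi\,b}{4w}Y_{\rm eq}=\int_0^\infty\frac{d\xi}\xi\,\sin(b\xi^2)\,J(\xi)+\int_0^\infty\frac{d\xi}{\xi}\,e^{-2w\xi}\int_0^\xi d\zeta\,2\zeta e^{-\zeta^2}\sin(b\xi\zeta).
$$

Here $J(\xi)$ is $e^{-2w\xi}$ times the bracket in (24) at $\zeta=\xi$. It decreases monotonically from $J(0)=2\Phi(w)$ to zero. For $b\to\infty$ the first term is a Dirichlet integral and tends to $\pi J(0)/4$.

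In the second term, the $\zeta$-integral tends to zero by the Riemann–Lebesgue lemma. The $\xi$-integrand is bounded by the integrable function $e^{-2w\xi}(1-e^{-\xi^2})/\xi$, so this term vanishes. Thus $bY_{\rm eq}\to2\sqrt\pi\,w\,\Phi(w)$. ∎

The first two limits in (25) are the thermal and the coalescence results. In the third, $\Phi$ is the function that governs the virial contact in [10]. The total contact of the gas is $\mathcal C=4\pi N_{\rm pt}\,\mathcal G(0,0)$, and $t=2\mu R\sqrt\tau$. For decoupling from local equilibrium at time $t$, the third limit therefore reads

$$
N\simeq\frac{\gamma\,t}{4\mu}\;\mathcal C(t)\qquad(\gamma R\to0). \tag{26}
$$

This confirms the proposal of [10] that the contact determines the yield, and it fixes the coefficient without a fitted parameter. The dependence on binding, however, differs. In [10] the crossover time scales as $1/\gamma$, which here means fixed $w$. Then $t\,\mathcal C\propto\Phi(w)$ stays fixed, and the yield (26) **vanishes as $\sqrt B$**.

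### 3.6 The Hypertriton

We treat the Hypertriton as a $\Lambda d$ halo with $\mu=700$ MeV and $B=0.13$ MeV, the binding energy used in [4]. Following [4], the NR stage starts at $T_0=60$ MeV. As an illustrative input we take $R_N=4$ fm. Then

$$
c=2.59\ {\rm MeV},\qquad R=3.28\ {\rm fm},\qquad x=0.448,\qquad Q=0.511 .
$$

Moreover $\theta^2\le c/T_0$ gives $E_0<0.0035$. We take the worst case $q=1$ and bound the integrand in (23b) by its endpoint value. Rounding outwards gives:

| $T$ at the last collision | volume growth since $T_0$ | $Y$ from Eq. (1) | $Y_{\rm eq}$, Eq. (19b) | $Y$ for any collisions, Eq. (23) |
|---|---|---|---|---|
| 20 MeV | 5 | 1 | 0.50–0.53 | 0.47–0.54 |
| 10 MeV | 15 | 1 | 0.49–0.53 | 0.43–0.56 |
| 5 MeV | 42 | 1 | 0.48–0.55 | 0.37–0.60 |

A fortyfold growth of the volume leaves the suppression in place. By (19b), $Y_{\rm eq}$ cannot reach one before the temperature has fallen below 0.33 MeV.

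These intervals are strict within the model. They do not include the $\Lambda d$ effective range, the structure of the deuteron or the second spin channel. Also, $N_{\rm pt}$ is built from the $\Lambda$ and deuteron fugacities of the late stage, so it need not equal the value at hadronization. We attempt no fit to the two Pb–Pb measurements [17], whose mutual difference is still unexplained [9].

## 4. Summary

The window independence found in [4] survives the inclusion of cluster size and binding, but the invariant yield is $Q\,N_{\rm pt}$. The adiabat that conserves the fugacities also conserves the homogeneity radius. A halo that is too large for the source when the pions decouple remains too large afterwards, as long as $T\gg B$.

An increase of $Q$ requires a departure from the NR adiabat. In a homogeneous Hubble flow with adiabatic index $\kappa$, one has $R^2\propto Tt^2\propto t^{5-3\kappa}$. The radius therefore grows during the pion dominated stage, where $\kappa<5/3$, and stops growing when that stage ends.

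Statements 1 and 2 determine the local-equilibrium yield for any mass number. Statement 3 shows for two-body clusters that collisions obeying local detailed balance change it by a bounded amount, which is of order $\sqrt{B/T}$ for a halo. Statement 4 contains the thermal, coalescence and contact yields as limits of one formula.

The non-equilibrium bound is not established for $A\ge3$, for flows with shear, or beyond lowest order in the fugacities. Within its range, it ties the halo yield to the constituent fugacities, the binding energy and the femtoscopic radius. Late decoupling can then be tested without knowing the collision rates.
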